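\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{0}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A Newton polyhedron criterion for Thom's condition]{A Newton polyhedron criterion for Thom's $a_f$ condition for map germs}
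\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for all $n\geq p\geq 2$, the tuples of Newton polyhedra for which a generic map germ $(\C^n,\bo)\to(\C^p,\bo)$ satisfies Thom's $a_f$ condition. The singularities may be non-isolated, and the criterion is a finite computation with mixed volumes. When it holds, every non-degenerate germ with these polyhedra satisfies Thom's condition and has a Milnor--L\^e fibration.
\end{abstract}

\maketitle

\section{Introduction}

Let $f=(f_1,\ldots,f_p)\colon(\C^n,\bo)\to(\C^p,\bo)$, $n\geq p$, be a holomorphic map germ with zero set $V(f)$. Thom's $a_f$ condition asks for a stratification of $V(f)$ such that every limit of tangent spaces to the smooth fibres of $f$ contains the tangent space of the stratum through the limit point. It forces the nearby smooth fibres to be transverse to small spheres, and it is the standard hypothesis under which Milnor fibrations and vanishing cycles are constructed for maps (see \cite{S,Se}). We solve the following problem: \emph{for which Newton polyhedra $\Gamma_1,\ldots,\Gamma_p$ does a generic germ satisfy Thom's condition?} This is an instance of Arnold's general problem of reading the properties of a generic singularity from its Newton polyhedron \cite[Problems 1968-2 and 1975-1]{Ar}.

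For $p=1$, the condition always holds, by a theorem of Hironaka \cite{Hi}. For $p\geq2$, it holds for isolated complete intersection singularities, whose fibrations were studied by Hamm \cite{Ha}. This covers the non-degenerate germs whose polyhedra meet all the coordinate axes, for which there is a detailed theory due to Khovanskii and Oka \cite{Kh1,O1,O2}.

When the singularity is not isolated, the condition may fail. L\^e's classical example $(z_1^2-z_2^2z_3,\,z_2)$ (see \cite{S}) is even a non-degenerate complete intersection. Henry, Merle and Sabbah \cite{HMS} studied Thom's condition by means of the relative conormal space and relative polar varieties, and Sabbah \cite{S} showed that it can be restored by blowing up the target. Brian\c con, Maisonobe and Merle \cite{BMM2,Mai} singled out the morphisms ``without slopes'', which always satisfy it. On the side of Newton polyhedra, Eyral and Oka \cite{EO} proved that, under a local tameness assumption, the toric stratification satisfies Thom's condition for the single function $f_1\cdots f_p$ (see also Inaba \cite{In} for the locally tame setting). For the map $f$ itself, we know of no earlier necessary and sufficient condition on the polyhedra for any $n>p\geq 2$.

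Our answer resembles Kouchnirenko's treatment \cite{K} of a non-convenient function, where one adds high powers of the variables and asks whether the Newton number stays bounded. We introduce one new variable $z_0$, add the monomial $z_0^b$ to all components but one, and form $n-p$ explicit alternating sums of mixed volumes
\[
\nu_1(\Gamma;b),\ldots,\nu_{n-p}(\Gamma;b).
\]
We call $\Gamma=(\Gamma_1,\ldots,\Gamma_p)$ ``Thom-admissible'' if it defines a complete intersection and these numbers stay bounded as $b\to\infty$. The main result (Theorem \ref{main} and Corollary \ref{cor-generic}) is a dichotomy. If $\Gamma$ is Thom-admissible, then \emph{every} non-degenerate germ with these polyhedra satisfies Thom's condition. Otherwise, a \emph{generic} germ does not. No convenience or tameness assumption is made, and boundedness can be decided by comparing two values of $b$ (Proposition \ref{prop-finite}). In the first case we also obtain a Milnor--L\^e fibration and the Euler characteristic of its fibre (Theorem \ref{thm-fib}).

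The main difficulty is that a toric resolution of $f_1\cdots f_p$ is not adapted to the map $f$. It has many divisors on which several components vanish, and only some of them obstruct Thom's condition. Moreover, the locus where the condition fails need not be a union of coordinate subspaces, and it may move with the coefficients. We therefore proceed in two steps. We first show, for an arbitrary germ, that Thom's condition is governed by an analytic subset $B(f)$ of $V(f)$ defined by logarithmic differentials (Theorem \ref{thm-steep}). We then recover the dimension of $B(f)$ from the growth of certain Euler characteristics (Theorem \ref{thm-dim}). Toric geometry is used only to compute these Euler characteristics.

\section{Non-degenerate map germs and polar Newton numbers}

From now on, $n\geq p\geq2$ and no component of $f$ is identically zero. We work with small representatives of germs. We put $F:=f_1\cdots f_p$, and we write $\Sigma f$ for the set of points at which $f$ is not a submersion.

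\subsection{Non-degenerate map germs}\label{ss-nd}

The Newton polyhedron of a germ $g=\sum c_\alpha\bz^\alpha$ is the convex hull $\Pi$ of $\bigcup_{c_\alpha\neq0}(\alpha+\R_+^n)$. All our germs vanish at the origin, so $\bo\notin\Pi$. For a weight $\bw$ with positive entries, let $d(\bw;\Pi)$ be the minimum of $\langle\bw,\cdot\rangle$ on $\Pi$, let $\Delta(\bw;\Pi)$ be the compact face on which it is attained, and let $g_\bw$ be the sum of the terms of $g$ with exponents in this face. For a set $I$ of indices, $\C^I$ and $\R^I$ are the corresponding coordinate subspaces, $\C^{*I}$ is the open torus of $\C^I$, and $\Pi^I:=\Pi\cap\R^I$.

We call $f$ \emph{non-degenerate} if, for every positive weight $\bw$ and every non-empty $J\subseteq\{1,\ldots,p\}$, the differentials of the functions $f_{j,\bw}$, $j\in J$, are linearly independent at all common zeros of these functions in $\C^{*n}$. This is Khovanskii's condition, imposed on all subtuples as in \cite{EO}. It holds for generic coefficients. We use two standard consequences (see \cite{Kh1,O2}).
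\begin{enumerate}
\item[(N1)] The non-zero restrictions of the $f_j$ to $\C^I$ form a non-degenerate tuple.
\item[(N2)] Let $\pi$ be the toric modification of $\C^n$ given by a regular fan which refines the dual fans of all the polyhedra. Near $\pi^{-1}(\bo)$, the strict transforms of the hypersurfaces $V(f_j)\cap\C^{*n}$ are smooth and reduced, and they have normal crossings with each other and with the toric boundary.
\end{enumerate}

Let $\Gamma_j$ be the Newton polyhedron of $f_j$, and put $J_I:=\{j\mid\Gamma_j^I=\emptyset\}$. The germ $V(f)\cap\C^I$ is defined in $\C^I$ by $p-|J_I|$ equations. If $f$ is non-degenerate, then by (N1) and (N2) the set $V(f)\cap\C^{*I}$ is empty or of dimension exactly $|I|-p+|J_I|$ near $\bo$. Hence, for a non-degenerate germ, $\dim V(f)=n-p$ if and only if
\begin{equation}\label{ci}
|I|+|J_I|\leq n\quad\text{for all } I\subseteq\{1,\ldots,n\}.
\end{equation}

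\subsection{Polar Newton numbers}

Consider lattice polytopes lying in parallel rational affine spaces of dimension $r$. Given a power series in these polytopes, let $[\,\cdot\,]_r$ denote its part of degree $r$, with each monomial replaced by the corresponding mixed volume. Mixed volumes are normalized so that $[\Delta^r]_r=1$ for a unimodular simplex $\Delta$.

Let $\Pi_0,\ldots,\Pi_m$ be Newton polyhedra in $\R^{1+n}$, with coordinates indexed by $0,\ldots,n$. We set
\begin{equation}\label{defE}
E(\Pi_0;\Pi_1,\ldots,\Pi_m):=\sum_{K}\sum_{\bw}d(\bw;\Pi_0^K)
\Biggl[\frac{1}{1+\Delta_0}\prod_{\substack{1\leq l\leq m\\ \Pi_l^K\neq\emptyset}}\frac{\Delta_l}{1+\Delta_l}\Biggr]_{|K|-1}.
\end{equation}
Here $K$ runs over the subsets of $\{0,\ldots,n\}$ with $0\in K$ and $\Pi_0^K\neq\emptyset$, the weight $\bw$ runs over the primitive vectors of $\mathbb{Z}_{>0}^K$, and $\Delta_l:=\Delta(\bw;\Pi_l^K)$. The sum is finite, since only normals to facets of the Minkowski sum of the non-empty $\Pi_l^K$ contribute.

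Let $\Theta$ be the Newton polyhedron of $z_0+\cdots+z_n$. For an integer $b\geq1$, let $\Gamma_j(b)$ be the Newton polyhedron of $f_j(\bz)-z_0^b$. It depends only on $\Gamma_j$ and $b$.

\begin{definition}
For $1\leq k\leq n-p$, the $k$th \emph{polar Newton number} of $\Gamma$ at level $b$ is
\[
\nu_k(\Gamma;b):=(-1)^{n-p-k+1}\sum_{i=1}^p
E\bigl(\R_+\times\Gamma_i;\ (\Gamma_j(b))_{j\neq i},\ \underbrace{\Theta,\ldots,\Theta}_{k}\bigr).
\]
\end{definition}

\section{Thom's $a_f$ condition}

Stratifications are complex analytic. We say that $f$ \emph{satisfies Thom's $a_f$ condition} if $\Sigma f$ is nowhere dense and $V(f)$ has a stratification with the following property: if points $\bz_r\notin\Sigma f$ tend to a point $\bx$ of a stratum $S$, and if $\ker df(\bz_r)$ tends to $T$, then $T_\bx S\subseteq T$. Since $\dim T=n-p$, this implies $\dim V(f)=n-p$. The property survives refinement, so the stratification may be taken to be Whitney regular.

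\begin{definition}
The tuple $\Gamma$ is \emph{Thom-admissible} if it satisfies \eqref{ci} and the sequence $b\mapsto\nu_k(\Gamma;b)$ is bounded for every $1\leq k\leq n-p$.
\end{definition}

Here is our main result.

\begin{theorem}\label{main}
Let $f$ be a non-degenerate map germ with Newton polyhedra $\Gamma$.
\begin{enumerate}
\item If $\Gamma$ is Thom-admissible, then $f$ satisfies Thom's $a_f$ condition.
\item If $f$ satisfies Thom's $a_f$ condition and
\begin{equation}\label{exp}
\dim\bigl(\Sigma f\setminus V(F)\bigr)\leq p-1
\end{equation}
near $\bo$, then $\Gamma$ is Thom-admissible.
\end{enumerate}
\end{theorem}

The number $p-1$ is the expected dimension of a critical locus, and \eqref{exp} is a genericity condition. To make this precise, fix an integer $N_0$ greater than the degrees of all minimal generators of the monomial ideals $(\bz^\alpha\mid\alpha\in\Gamma_j)$. Let $\mathcal{P}$ be the vector space of polynomial maps of degree at most $N_0$ whose $j$th component has its exponents in $\Gamma_j$. ``Generic'' refers to a non-empty Zariski open subset of $\mathcal{P}$.

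\begin{corollary}\label{cor-generic}
The following are equivalent:
\begin{enumerate}
\item $\Gamma$ is Thom-admissible;
\item every non-degenerate germ with Newton polyhedra $\Gamma$ satisfies Thom's $a_f$ condition;
\item a generic member of $\mathcal{P}$ satisfies Thom's $a_f$ condition at $\bo$.
\end{enumerate}
If they fail, then a generic member of $\mathcal{P}$ does not satisfy Thom's condition.
\end{corollary}

The next proposition turns the criterion into a finite computation.

\begin{proposition}\label{prop-finite}
Let $D$ be the largest coordinate of a vertex of one of the $\Gamma_j$, and put $b_0:=(n+1)!\,D^n$. Then $\nu_k(\Gamma;b)$ is an affine function of $b$ for $b>b_0$. In particular, it is bounded if and only if $\nu_k(\Gamma;b_0+1)=\nu_k(\Gamma;b_0+2)$.
\end{proposition}

Theorem \ref{main} and Corollary \ref{cor-generic} are proved in Section \ref{s-proofmain}, and Proposition \ref{prop-finite} in Section \ref{s-prooffinite}.

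\section{The non-steep locus}

For $\bs\in\C^p$ and $\bz\notin V(F)$, put
\[
\omega_\bs(\bz):=\sum_{j=1}^p s_j\,\frac{df_j(\bz)}{f_j(\bz)}.
\]

\begin{definition}
A point $\bx\in V(f)$ is \emph{steep} if $\min_{\|\bs\|=1}\|\omega_\bs(\bz)\|\to\infty$ as $\bz\to\bx$ outside $V(F)$. We denote by $B(f)$ the closure of the set consisting of $\bo$ and the non-steep points of $V(f)$.
\end{definition}

We shall see that $B(f)$ is analytic. Steepness is a pointwise form of the absence of slopes studied in \cite{BMM2,Mai}, and part (1) of the next theorem is essentially contained in that theory. Part (2) is the converse that we need. The theorem does not assume non-degeneracy.

\begin{theorem}\label{thm-steep}
\begin{enumerate}
\item If $B(f)=\{\bo\}$, then $f$ satisfies Thom's $a_f$ condition.
\item If $f$ satisfies Thom's $a_f$ condition and \eqref{exp}, then $B(f)=\{\bo\}$.
\end{enumerate}
\end{theorem}

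For non-degenerate germs, the polyhedra determine the dimension of $B(f)$.

\begin{theorem}\label{thm-dim}
Let $f$ be non-degenerate, and suppose that its Newton polyhedra satisfy \eqref{ci}. Then $\dim B(f)$ is the largest $k$ for which the sequence $\nu_k(\Gamma;b)$ is unbounded. If there is no such $k$, then $B(f)=\{\bo\}$.
\end{theorem}

These theorems are proved in Sections \ref{s-proofsteep} and \ref{s-proofdim}. Together they show that, for any one non-degenerate $f$, the tuple $\Gamma$ is Thom-admissible if and only if $B(f)=\{\bo\}$.

\begin{example}
On $\C^5$, let $f=(z_4,h)$, where $h=z_3^5+z_4z_2^6z_3+z_2^7z_1+z_1^{15}$ is the Brian\c con--Speder polynomial \cite{BS}. The exponents of $h$ are linearly independent, so $f$ is non-degenerate. Both components vanish on the $z_5$-axis, along which $V(f)$ is singular. Weighted homogeneity in $(z_1,z_2,z_3)$ gives $|\partial_4h|\leq C\|(\partial_1h,\partial_2h,\partial_3h)\|$ near $\bo$. Hence
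\[
\|\omega_\bs\|\geq C'\bigl(|s_1|/|z_4|+|s_2|\,\|dh\|/|h|\bigr).
\]
By the \L ojasiewicz gradient inequality, all points of $V(f)$ are steep. So these polyhedra are Thom-admissible.
\end{example}

\begin{example}
On $\C^4$, let $f_1,f_2$ be generic bilinear forms in $(z_1,z_2)$ and $(z_3,z_4)$. In suitable linear coordinates,
\[
f=(u_1v_1+u_2v_2,\ \lambda_1u_1v_1+\lambda_2u_2v_2)
\]
with $\lambda_1,\lambda_2$ distinct and non-zero. The critical locus consists of two planes not contained in $V(F)$, and $B(f)$ is the union of the four lines in which they meet $V(f)$. So these polyhedra are not Thom-admissible. The lines depend on the coefficients, and $f$ is a submersion at a general point of every non-zero subspace $\C^I$.
\end{example}

\begin{example}
On $\C^3$, the non-degenerate germ $(z_1^2+z_2^2,\ z_1^2+2z_2^2)$ satisfies Thom's condition, but $B(f)$ is the $z_3$-axis, and $\nu_1(\Gamma;b)=8b$. Thus \eqref{exp} cannot be omitted. Nor can $\mathcal{P}$ be replaced by the maps supported on the compact faces alone.
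\end{example}

\section{Milnor--L\^e fibrations}

Let $\mathbb{B}_\varepsilon\subseteq\C^n$ be the closed ball of radius $\varepsilon$ about $\bo$, and let $\Theta_0\subseteq\R^{1+n}$ be the Newton polyhedron of the monomial $z_0$.

\begin{theorem}\label{thm-fib}
Let $f$ be non-degenerate with Thom-admissible Newton polyhedra. There is a hypersurface germ $H\subseteq(\C^p,\bo)$ such that, for every small $\varepsilon>0$ and every sufficiently small open ball $U\subseteq\C^p$ about $\bo$,
\[
f\colon\mathbb{B}_\varepsilon\cap f^{-1}(U\setminus H)\longrightarrow U\setminus H
\]
is a smooth locally trivial fibration. The Euler characteristic of its fibre is $E(\Theta_0;\Gamma_1(1),\ldots,\Gamma_p(1))$.
\end{theorem}

Theorem \ref{thm-fib} is proved in Section \ref{s-proofmain}. Our converse statements concern Thom's condition only. We do not claim that Thom-admissibility is necessary for a fibration at the origin.

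\section{Proof of Theorem \ref{thm-steep}}\label{s-proofsteep}

\subsection{Plan of the proof}

Following \cite{KK,BMM1}, let $W$ be the closure of
\[
\{(\bz,\xi,\bs)\mid\bz\notin V(F),\ \xi=\omega_\bs(\bz)\}\subseteq T^*\C^n\times\C^p.
\]
It is an analytic set of pure dimension $n+p$, in which $\{F=0\}$ is nowhere dense. Its fibre $W_\bx$ over a point $\bx$ is an algebraic cone in the variables $(\xi,\bs)$. A point $\bx\in V(f)$ is steep if and only if $W_\bx\subseteq\{\bs=\bo\}$.

The projection to $\C^n$ of a conic analytic subset of $W$ is analytic, because it can be identified with the intersection with $\{\xi=0,\bs=\bo\}$. Apart from the origin, $B(f)$ is the union of the projections of those components of $W\cap\{f=0\}$ on which $\bs\not\equiv\bo$. So $B(f)$ is analytic.

We first prove a residue formula on $W$. The formula and its consequences for the components of $W\cap\{F=0\}$ go back to \cite{KK,BMM1}. It gives a stratification which controls the fibres of $f$ near steep points. The main step is Lemma \ref{lem-polar}, which shows that non-steep points lie on a polar set.

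\subsection{A residue formula}

\begin{lemma}\label{lem-res}
Let $T$ be an irreducible analytic subset of an open subset of $W$, and suppose that $J:=\{j\mid f_j|_T\equiv0\}$ is non-empty. There are a holomorphic submersion $\gamma$ from a polydisc to the smooth part of $T$, positive integers $a_j$ $(j\in J)$, and nowhere vanishing holomorphic functions $\varphi_1,\ldots,\varphi_p$ on the polydisc, such that:
\begin{enumerate}
\item[(a)] $\varphi_j=f_j\circ\gamma$ for $j\notin J$, and $\varphi_{j_0}=1$ for some $j_0\in J$;
\item[(b)] $\sum_{j\in J}a_js_j=0$ along $\gamma$;
\item[(c)] $\xi\cdot d\bz=\sum_{j=1}^p s_j\,d\varphi_j/\varphi_j$ along $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the normalized blow-up of $W$ along $T$, choose a component of the exceptional divisor which dominates $T$. Near a general point of this component, the blow-up is smooth, the component is given by the vanishing of a coordinate $v$, and it maps submersively to the smooth part of $T$. Let $\gamma$ be this map. There we have $f_j=v^{a_j}\varphi_j$ with units $\varphi_j$, and $a_j>0$ exactly for $j\in J$. Multiplying $v$ by a unit, we arrange that $\varphi_{j_0}=1$.

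By the definition of $W$, we have for $v\neq0$
\[
\xi\cdot d\bz=\Bigl(\sum_j a_js_j\Bigr)\frac{dv}{v}+\sum_j s_j\frac{d\varphi_j}{\varphi_j}.
\]
The left-hand side is holomorphic, so $v$ divides $\sum a_js_j$. This is (b). The first term on the right is then a holomorphic multiple of $dv$, and restriction to $\{v=0\}$ gives (c).
\end{proof}

\subsection{Steep points}

\begin{lemma}\label{lem-strat}
There is a stratification $\mathcal{S}$ of $V(f)$, in which $\{\bo\}$ and $B(f)$ are unions of strata, such that $\xi$ vanishes on $T_\bx S$ whenever $\bx\in S\in\mathcal{S}$ and $(\bx,\xi,\bo)\in W$.
\end{lemma}

\begin{proof}
Let $Z\subseteq V(f)$ be an irreducible analytic set, and let $T$ be an irreducible component of $\{(\bz,\xi,\bo)\in W\mid\bz\in Z\}$. By Lemma \ref{lem-res}(c) and analytic continuation, $\xi\cdot d\bz$ vanishes on the smooth part of $T$. If $T$ projects onto $Z$, the projection is generically a submersion. So $\xi$ vanishes on $T_\bz Z$ at general points of $T$, and by continuity at all points of $T$ over the smooth part of $Z$.

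The required property therefore holds on $Z$ after we remove its singular locus and the projections of the other components $T$. These form a nowhere dense analytic subset of $Z$. We conclude by descending induction on the dimension, followed by a refinement.
\end{proof}

We fix $\mathcal{S}$ for the rest of the paper.

\begin{lemma}\label{lem-subm}
Let $\bx\in S\in\mathcal{S}$ be steep, and let $g$ be a smooth map from a neighbourhood of $\bx$ in $\C^n$ to $\R^m$. If $g|_S$ is a submersion at $\bx$, then $(f,g)$ is a submersion at all points near $\bx$ outside $V(F)$.
\end{lemma}

\begin{proof}
Otherwise there are points $\bz_r\to\bx$ and unit vectors $(\bs_r,\theta_r)\in\C^p\times\R^m$ with $\operatorname{Re}\omega_{\bs_r}(\bz_r)=\theta_r\cdot dg(\bz_r)$. Along a subsequence, $\theta_r\to\theta$ and $\omega_{\bs_r}(\bz_r)\to\xi$. Steepness gives $\bs_r\to\bo$, so $\theta\neq0$ and $(\bx,\xi,\bo)\in W$. By Lemma \ref{lem-strat}, $\theta\cdot dg(\bx)=\operatorname{Re}\xi$ vanishes on $T_\bx S$, a contradiction.
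\end{proof}

\subsection{Non-steep points}

Let $\ell=(\ell_1,\ldots,\ell_k)\colon\C^n\to\C^k$ be a surjective linear map, with $0\leq k\leq n-p$. Define the polar set
\[
P_\ell:=\overline{\Sigma(f,\ell)\setminus V(F)}.
\]
The set $\Sigma(f,\ell)$ is defined by the maximal minors of a $(p+k)\times n$ matrix. Hence every component of $P_\ell$ has dimension at least $p+k-1$.

\begin{lemma}\label{lem-polar}
Suppose that $\dim B(f)=k\geq1$ and $B(f)\cap\ker\ell=\{\bo\}$. Then $P_\ell$ contains every $k$-dimensional component of $B(f)$.
\end{lemma}

\begin{proof}
The restriction of $\ell$ to $B(f)$ is finite. Non-steep points are dense in each $k$-dimensional component, and $P_\ell$ is closed. It is thus enough to prove that $\bx\in P_\ell$ when $\bx$ is non-steep, lies in a $k$-dimensional stratum $S\subseteq B(f)$, and $\ell|_S$ is a local isomorphism at $\bx$.

\vskip 2mm\noindent
\emph{First step: $\dim W_\bx\geq n-k+1$.}
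Take a point of $W$ over $\bx$ at which, say, $s_1\neq0$. Let $T$ be a local irreducible component of $W\cap\{f_1=0\}$ at this point, so small that $s_1$ does not vanish on it. Then $\dim T=n+p-1$. By Lemma \ref{lem-res}(b), at least one further $f_j$ vanishes identically on $T$. So $T\cap\{f=0\}$ is cut out in $T$ by at most $p-2$ equations, and has dimension at least $n+1$ at the chosen point. It projects into $B(f)$, so its fibre over $\bx$ has dimension at least $n+1-k$.

\vskip 2mm\noindent
\emph{Second step.}
Let $L$ be the span of the covectors $d\ell_1,\ldots,d\ell_k$. The condition $\xi\in L$ consists of $n-k$ linear equations. By the first step, the cone $W_\bx$ contains a non-zero point $(\xi,\bs)$ with $\xi\in L$. No non-zero element of $L$ vanishes on $T_\bx S$, so $\bs\neq\bo$ by Lemma \ref{lem-strat}.

Let $G$ be a local irreducible component of $W\cap\{\xi\in L\}$ at $q:=(\bx,\xi,\bs)$, on which $\bs$ does not vanish. Then $\dim G\geq p+k$. On $G$, write $\xi=\sum\lambda_i\,d\ell_i$, and consider the map $\Psi:=(f,\ell,\bs,\lambda)$. Every point of the fibre of $\Psi$ through $q$ lies over the finite set $B(f)\cap\ell^{-1}(\ell(\bx))$. So $\Psi$ is finite near $q$. After shrinking $G$, it has rank at least $p+k$ on a dense open subset of $G$.

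Suppose that $F$ vanishes on $G$, and apply Lemma \ref{lem-res} with $T=G$. Differentiating (c), we obtain
\[
\sum_{j\neq j_0}ds_j\wedge\frac{d\varphi_j}{\varphi_j}-\sum_{i=1}^k d\lambda_i\wedge d\ell_i=0
\]
along $\gamma$. Thus the map $((s_j,\varphi_j)_{j\neq j_0},\lambda,\ell)$ pulls back to zero a symplectic form on a space of dimension $2(p+k-1)$. Its rank is therefore at most $p+k-1$. By (a) and (b), $\Psi\circ\gamma$ factors through this map, a contradiction.

Hence $G$ contains points arbitrarily close to $q$ with $F\neq0$. At these points, $\omega_\bs=\sum\lambda_i\,d\ell_i$ is a non-trivial linear relation between the differentials of the components of $(f,\ell)$. So $\bx\in P_\ell$.
\end{proof}

\subsection{Conclusion}

(1) Suppose that $B(f)=\{\bo\}$. If $V(f)=\{\bo\}$, then $n=p$ and $f$ is finite. Otherwise there is a steep point, near which $f$ is a submersion outside $V(F)$. In both cases $\Sigma f$ is nowhere dense.

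Let $\bz_r\to\bx\in S\in\mathcal{S}$, with $\bz_r\notin\Sigma f$ and $\ker df(\bz_r)\to T$. We may assume that $\bx\neq\bo$ and, after a small perturbation, that $\bz_r\notin V(F)$. Any covector $\xi$ vanishing on $T$ is a limit of covectors $\omega_{\bs_r}(\bz_r)$. Since $\bx$ is steep, $\bs_r\to\bo$, and $\xi$ vanishes on $T_\bx S$ by Lemma \ref{lem-strat}. Thus $T_\bx S\subseteq T$.

(2) Suppose that $k:=\dim B(f)\geq1$. Thom's condition gives $k\leq n-p$. Choose $\ell$ as in Lemma \ref{lem-polar}, and let $\bx$ be a general point of a $k$-dimensional component of $B(f)$. Near $\bx$, the set $B(f)$ is smooth and lies in one stratum of a Thom stratification, and $\ell$ maps $T_\bx B(f)$ onto $\C^k$.

By Lemma \ref{lem-polar}, $\bx\in P_\ell$. All components of $P_\ell$ have dimension at least $p+k-1\geq p$, so $\Sigma f$ is nowhere dense in $P_\ell$ by \eqref{exp}. Choose $\bz_r\in P_\ell\setminus\Sigma f$ with $\bz_r\to\bx$ and $\ker df(\bz_r)\to T$. The map $\ell$ is not surjective on $\ker df(\bz_r)$, hence not on $T$. This contradicts $T_\bx B(f)\subseteq T$. \qed

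\section{Proof of Theorem \ref{thm-dim}}\label{s-proofdim}

We show that the map $(f,\ell)$ has a discriminant whose shape reveals whether $\dim B(f)=k$. We then test this discriminant on curves of the form $y_j=c_jz_0^b$, in the manner of Iomdin \cite{Io}. Non-degeneracy enters only in \S\ref{ss-toric}. We write $\chi$ for the additive Euler characteristic of bounded subanalytic sets, and we use its standard properties, together with Hardt's triviality theorem (see \cite{vdD}).

\subsection{A fibration}\label{ss-fib}

Assume that $\dim V(f)=n-p$, and fix $k$ with $\dim B(f)\leq k\leq n-p$. In this subsection $k=0$ is allowed. By Sard's theorem, for almost every $\ell\colon\C^n\to\C^k$, the space $\ker\ell$ is transverse to all strata of $\mathcal{S}$ other than $\{\bo\}$. Fix such an $\ell$, put $\Phi:=(f,\ell)$, and write $\bu=(\by,\bt)$ for the points of $\C^p\times\C^k$.

Near the origin, $\ker\ell$ misses the strata of dimension at most $k$ other than $\{\bo\}$. So $B(f)\cap\ker\ell=\{\bo\}$. By the curve selection lemma, $(\ell,\|\bz\|^2)$ is a submersion on the stratum through any point of $\Phi^{-1}(\bo)\setminus\{\bo\}$ near $\bo$.

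Let $Q$ be the closure of the set of points outside $V(F)$ at which $(\Phi,\|\bz\|^2)$ is not a submersion. It is subanalytic and contains $P_\ell$. By Lemma \ref{lem-subm}, $Q\cap\Phi^{-1}(\bo)\subseteq\{\bo\}$. The \L ojasiewicz inequality gives an integer $N$ such that
\begin{equation}\label{loj}
\|\Phi(\bz)\|\geq\|\bz\|^{N}\quad\text{for all }\bz\in Q\text{ near }\bo.
\end{equation}
In particular, $\Phi$ is finite on $P_\ell$. By Sard's theorem and the lower bound on the dimension of $P_\ell$, the germ $\Phi(P_\ell)$ is empty or a hypersurface. Let $\delta(\by,\bt)$ be its reduced equation, with $\delta=1$ in the empty case. No $y_j$ divides $\delta$, because $P_\ell$ has no component in $V(F)$.

For small $\varepsilon$, put
\[
U_\varepsilon:=\{\bu\mid\|\bu\|<\varepsilon^N,\ y_1\cdots y_p\neq0\},\qquad
X_\bu:=\mathbb{B}_\varepsilon\cap\Phi^{-1}(\bu).
\]
By \eqref{loj}, for $\bu\in U_\varepsilon$ the fibre $\Phi^{-1}(\bu)$ is smooth along $\partial\mathbb{B}_\varepsilon$ and transverse to it. Its singular points form the finite set $P_\ell\cap\Phi^{-1}(\bu)$, which lies inside $\mathbb{B}_\varepsilon$. By Ehresmann's theorem, the sets $X_\bu$ form a smooth locally trivial fibration over the connected set $U_\varepsilon\setminus V(\delta)$. Let $\chi_0$ be the Euler characteristic of its fibre.

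The singularities of $X_\bu$ are isolated complete intersection singularities of dimension $n-p-k$. Let $\mu(\bu)$ be the sum of their Milnor numbers, which does not depend on $\varepsilon$. A nearby smooth fibre is obtained by replacing a cone at each singular point by its Milnor fibre. Hence (see \cite{Ha,Lo})
\begin{equation}\label{chifibre}
\chi(X_\bu)=\chi_0+(-1)^{n-p-k+1}\mu(\bu),
\end{equation}
and $\mu(\bu)\geq1$ exactly when $\delta(\bu)=0$. The sets $X_\bu$ have only finitely many topological types, so $\mu(\bu)$ is bounded by a constant $\mu_0$.

\begin{lemma}\label{lem-disc}
Let $k\geq1$. Then $\delta(\bo,\bt)\equiv0$ if and only if $\dim B(f)=k$.
\end{lemma}

\begin{proof}
The zero set of $\delta(\bo,\cdot)$ is $\ell(P_\ell\cap V(f))$. If $\dim B(f)=k$, it is a neighbourhood of $\bo$, by Lemma \ref{lem-polar} and the finiteness of $\ell$ on $B(f)$. In general, Lemma \ref{lem-subm} shows that it is contained in the union of $\ell(B(f))$ and the sets of critical values of the maps $\ell|_S$, $S\in\mathcal{S}$. If $\dim B(f)<k$, this union has measure zero.
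\end{proof}

\subsection{Growth of Euler characteristics}

Let $g$ be a holomorphic function on an analytic germ $(V,\bo)$, vanishing at $\bo$. Its Milnor fibre is $V\cap\{\rho\leq\varepsilon\}\cap\{g=\eta\}$ for $0<\eta\ll\varepsilon\ll1$. Here $\rho$ may be any continuous non-negative subanalytic function vanishing only at $\bo$. The homotopy type does not depend on $\rho$. Indeed, by Hardt's theorem, decreasing $\varepsilon$ induces a homotopy equivalence once $\eta$ is small enough, and the sublevel sets of two such functions are cofinal in each other.

Let $k\geq1$. Given $\be\in\C^k$, $\bc\in\C^{*p}$, an index $i$ and an integer $b\geq1$, let $M_{i,b}$ be the Milnor fibre of $f_i$ on
\begin{equation}\label{Vib}
\{(z_0,\bz)\in\C^{1+n}\mid\ell(\bz)=z_0\be,\ \ f_j(\bz)=c_jz_0^b\ \text{ for }j\neq i\}.
\end{equation}
Put
\[
\chi_i(b):=(-1)^{n-p-k+1}\bigl(\chi(M_{i,b})-\chi(M_{i,b}\cap\{z_0=0\})\bigr).
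\]

\begin{lemma}\label{lem-growth}
For almost every $(\be,\bc)$, all the numbers $\chi_i(b)$ are non-negative, and $\sum_i\chi_i(b)$ is unbounded in $b$ if and only if $\dim B(f)=k$.
\end{lemma}

\begin{proof}
Write $\delta(\by,z_0\be)=\sum\delta_{\beta,m}\by^\beta z_0^m$. For almost every $\be$, this series is not divisible by any $y_j$, and it vanishes on $\{\by=\bo\}$ only if $\delta$ does. Let $\delta_{i,b}(y_i,z_0)$ be obtained from it by substituting $y_j=c_jz_0^b$ for $j\neq i$. Each coefficient of $\delta_{i,b}$ is a polynomial in $\bc$, to which distinct pairs $(\beta,m)$ contribute distinct monomials. So, for almost every $\bc$ and for all $i$ and $b$, the monomials occurring in $\delta_{i,b}$ are exactly
\begin{equation}\label{monomials}
y_i^{\beta_i}z_0^{\,b(|\beta|-\beta_i)+m}\quad\text{with }\delta_{\beta,m}\neq0.
\end{equation}
In particular, $\delta_{i,b}(0,z_0)\not\equiv0$. Let $r_i(b)$ be the number of distinct non-zero roots of $\delta_{i,b}(\eta,\cdot)$ near $0$, for small $\eta>0$.

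We compute $M_{i,b}$ with $\rho=\max(\|\bz\|,|z_0|^{1/(N+1)})$. The coordinate $z_0$ maps $M_{i,b}\setminus\{z_0=0\}$ to the punctured disc $0<|z_0|\leq\varepsilon^{N+1}$, whose Euler characteristic is zero. The fibre over $z_0$ is $X_\bu$, where $\bu$ has coordinates $y_i=\eta$, $y_j=c_jz_0^b$ and $\bt=z_0\be$. This point lies in $U_\varepsilon$ for $\eta\ll\varepsilon\ll1$. By \eqref{chifibre}, $\chi_i(b)$ is the sum of the numbers $\mu(\bu)$ over the roots just considered. Hence
\begin{equation}\label{sandwich}
r_i(b)\leq\chi_i(b)\leq\mu_0\,r_i(b).
\end{equation}

Suppose that $\dim B(f)<k$. By Lemma \ref{lem-disc}, $\delta_{\bo,m}\neq0$ for some $m$. Then $r_i(b)\leq\ord\delta_{i,b}(0,\cdot)\leq m$ for all $i$ and $b$, so the $\chi_i(b)$ are bounded.

Suppose now that $\dim B(f)=k$. Choose $(\beta,m)$ with $\delta_{\beta,m}\neq0$ and $|\beta|$ minimal. By Lemma \ref{lem-disc}, there is an $i$ with $\beta_i\geq1$. By minimality, $\ord\delta_{i,b}(0,\cdot)\geq b|\beta|$, whereas $\delta_{i,b}$ contains the monomial \eqref{monomials}. For $b>m$, the edge of the Newton polygon of $\delta_{i,b}$ which starts at the pure power of $z_0$ therefore gives a Puiseux root
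\[
y_i=\kappa z_0^q+\cdots,\qquad\kappa\neq0,\qquad q\geq\frac{b\beta_i-m}{\beta_i}\geq b-m.
\]
The corresponding branch has an injective parametrization $z_0=v^a$, $y_i=\kappa v^{aq}+\cdots$ with $a\geq1$. The line $y_i=\eta$ meets it in $aq$ distinct points, all with $z_0\neq0$. So $r_i(b)\geq b-m$, and \eqref{sandwich} completes the proof.
\end{proof}

\subsection{Computation from the polyhedra}\label{ss-toric}

The following is the Euler characteristic form of Oka's formula \cite{O1} (see also \cite{MT}). We recall the argument, since our polyhedra are not convenient.

\begin{lemma}\label{lem-oka}
Let $(g_0,\ldots,g_m)$ be a non-degenerate tuple on $(\C^{1+n},\bo)$ with Newton polyhedra $\Pi_0,\ldots,\Pi_m$. Let $M$ be the Milnor fibre of $g_0$ on $V(g_1,\ldots,g_m)$. Then
\[
\chi(M)-\chi(M\cap\{z_0=0\})=E(\Pi_0;\Pi_1,\ldots,\Pi_m).
\]
\end{lemma}

\begin{proof}
The left-hand side is the sum of the numbers $\chi(M\cap\C^{*K})$ over the sets $K$ in \eqref{defE}. Fix $K$, restrict to $\C^K$, and discard the equations which vanish identically. By (N1), we may take a toric modification $\pi$ of $\C^K$ as in (N2). Let $Y$ be the intersection of the strict transforms of the remaining equations.

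As in A'Campo's formula \cite{AC}, $\chi(M\cap\C^{*K})$ is the integral over $Y\cap\pi^{-1}(\bo)$, with respect to $\chi$, of the Euler characteristics of the local Milnor fibres of $g_0\circ\pi|_Y$ with the toric boundary removed. Consider the divisor formed by the boundary and the strict transform of $g_0$. At a point on two or more of its components, the local fibre is homotopy equivalent to a disjoint union of tori of positive dimension, and contributes zero. Any other point lies on a single boundary divisor, whose weight $\bw$ is positive, and contributes $d(\bw;\Pi_0^K)$.

For a given $\bw$, these last points form, in a torus of dimension $|K|-1$, the common zero set of the face functions of the equations, with the zero set of the face function of $g_0$ removed. By Khovanskii's theorem \cite{Kh2}, a non-degenerate complete intersection with Newton polytopes $\Delta_l$ in an $r$-dimensional torus has Euler characteristic $[\prod\Delta_l/(1+\Delta_l)]_r$. Applying this without and with $g_0$, and subtracting, gives the bracket in \eqref{defE}.
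\end{proof}

Now let $f$ be non-degenerate. For almost every $(\ell,\be,\bc)$ and for all $i$ and $b$, the function $f_i$ and the equations \eqref{Vib} form a non-degenerate tuple. To see this, fix a positive weight and a subtuple. The face functions of the form $f_{j,\bw}$ define a smooth complete intersection in the torus, by hypothesis. Each of the other face functions contains a monomial whose coefficient is one of the parameters, and this parameter occurs in no other function. Sard's theorem gives the required transversality for almost all parameters. For each $i$ and $b$, there are only finitely many tuples of faces to consider.

By Fubini's theorem, we can choose $\ell$ as in \S\ref{ss-fib}, and then $(\be,\bc)$ as in Lemma \ref{lem-growth}, so that all these tuples are non-degenerate. Lemma \ref{lem-oka} then gives
\[
\nu_k(\Gamma;b)=\sum_{i=1}^p\chi_i(b).
\]
By Lemma \ref{lem-growth}, this sequence is bounded if $k>\dim B(f)$, and unbounded if $k=\dim B(f)\geq1$. This proves Theorem \ref{thm-dim}. \qed

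\section{Proofs of Theorem \ref{main}, Corollary \ref{cor-generic} and Theorem \ref{thm-fib}}\label{s-proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Gamma$ is Thom-admissible, then $B(f)=\{\bo\}$ by Theorem \ref{thm-dim}, and Theorem \ref{thm-steep}(1) applies. Conversely, Thom's condition gives $\dim V(f)=n-p$, which is \eqref{ci}. Together with \eqref{exp}, it gives $B(f)=\{\bo\}$ by Theorem \ref{thm-steep}(2). By Theorem \ref{thm-dim}, all the sequences $\nu_k(\Gamma;b)$ are bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-generic}]
A generic member of $\mathcal{P}$ is non-degenerate and has Newton polyhedra $\Gamma$. By Theorem \ref{main}, it suffices to show that it satisfies \eqref{exp}.

Let $\Omega$ be the Zariski open set of points $\bx\in\C^n$ such that, for each $j$, some minimal generator $\bz^\alpha$ of the $j$th monomial ideal is non-zero at $\bx$. It contains the complement of $V(F)$ for every $f\in\mathcal{P}$. By the choice of $N_0$, the polynomials $(z_r-x_r)\bz^\alpha$, $1\leq r\leq n$, are allowed as $j$th components. So, for $\bx\in\Omega$, the linear map $f\mapsto df(\bx)$ from $\mathcal{P}$ to the space of $p\times n$ matrices is surjective. Hence $\{(\bx,f)\in\Omega\times\mathcal{P}\mid\bx\in\Sigma f\}$ has codimension $n-p+1$. Its fibre over a generic $f$ has dimension at most $p-1$.
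\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fib}]
We have $B(f)=\{\bo\}$, so \S\ref{ss-fib} applies with $k=0$. It gives the fibration, with $H=V(y_1\cdots y_p\,\delta)$.

For almost every $\bc$, the point $\eta\bc$ lies outside $H$ for all small $\eta>0$. The fibre is then the Milnor fibre of $z_0$ on $\{f(\bz)=z_0\bc\}$, computed with $\rho=\max(\|\bz\|,|z_0|)$. By the argument of \S\ref{ss-toric}, the tuple $(z_0,f_1-c_1z_0,\ldots,f_p-c_pz_0)$ is non-degenerate for almost every $\bc$. Lemma \ref{lem-oka} gives the formula.
\end{proof}

\section{Proof of Proposition \ref{prop-finite}}\label{s-prooffinite}

Let $b$ take real values, and fix $i$. Consider the following vectors of $\R^{1+n}$: the unit vectors, the vertices of $\R_+\times\Gamma_i$, and the differences of two vertices of any one of the polyhedra $\R_+\times\Gamma_i$, $\Gamma_j(b)$ and $\Theta$. Their $0$th coordinates belong to $\{0,\pm1,\pm b\}$. Their other coordinates are constant integers of absolute value at most $D$.

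Every minor of this system of vectors has the form $\lambda b+\lambda'$ with integers $\lambda,\lambda'$ and $|\lambda'|\leq b_0$. So its sign is constant for $b>b_0$. The signs of the minors determine which patterns of signs a linear form can take on the system. Consequently, for $b>b_0$, the tuples of faces which contribute to \eqref{defE} are spanned by fixed sets of vertices.

For such a tuple, with primitive normal $\bw$, choose a vertex $\alpha$ of $\Delta_0$. The product of $d(\bw;\Pi_0^K)$ with a mixed volume of $|K|-1$ faces is the mixed volume in $\R^K$ of these faces and the segment $[\bo,\alpha]$. This is an alternating sum of volumes of Minkowski sums. By the preceding paragraph, each of these Minkowski sums has a constant face lattice for $b>b_0$. It therefore has a triangulation by its vertices whose combinatorial type is constant.

The volume of each simplex of this triangulation is, up to a constant factor, a determinant of constant sign. Only the $0$th coordinates in this determinant depend on $b$, and they do so affinely. Hence $\nu_k(\Gamma;b)$ is affine for $b>b_0$. \qed

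\end{document}
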